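\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sub}{}[theorem]
\newtheorem{sublemma}[sub]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{parag}[theorem]{}
\newtheorem{subparag}[sub]{}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\haut}{\operatorname{ht}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\lnd}{\operatorname{LND}}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\FML}{\operatorname{FML}}
\newcommand{\Burn}{\operatorname{Burn}}
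\newcommand{\Val}{\operatorname{Val}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Kscr}{\mathscr{K}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Chains of rings of invariants and rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally nilpotent derivation, ruled field, rational variety, affine variety, automorphism group.}
\subjclass[2020]{Primary: 14R20. Secondary: 13N15, 14E08, 14M20.}

\begin{abstract}
Let $B$ be a domain of finite transcendence degree over a field of characteristic zero. We show that a chain of length $h$ of intersections of kernels of locally nilpotent derivations makes $\Frac B$ a field of rational functions in $h$ variables. This lowers the height required in Daigle's rationality criterion from $\dim B$ to the optimal value $\dim B-2$, for unirational affine domains over an algebraically closed field.
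\end{abstract}
\maketitle

\section*{Introduction}

Rings are commutative and unital, and $\bk$ always denotes a field of characteristic zero. Let $B$ be a $\bk$-domain and $\lnd(B)$ its set of locally nilpotent derivations. Daigle \cite{Dai} attaches to each $\Delta\subseteq\lnd(B)$ a subring of $B$ and a subfield of $\Frac B$:
$$
A_\Delta=\bigcap_{D\in\Delta}\ker D,\qquad K_\Delta=\bigcap_{D\in\Delta}\Frac(\ker D).
$$
The $A_\Delta$ form a poset $\Ascr(B)$ with least element $\ML(B)$, and the $K_\Delta$ form a poset $\Kscr(B)$ with least element $\FML(B)$. The \textit{height} of a poset is the supremum of the lengths of its chains.

\medskip
The rationality theorem \cite[Thm 4.11]{Dai} says that if $B$ is affine of dimension $n$ and $\haut\Ascr(B)=n$, then $\Frac B$ is purely transcendental over a finite extension of $\bk$. Its proof climbs a chain one step at a time, and needs each step to have transcendence degree $1$. By a different argument, based on the Ruled Residue Theorem, Daigle shows that $\haut\Ascr(B)\ge2$ makes $\Frac B$ a field of rational functions in two variables \cite[Cor.\ 2.3]{Dai}. We know of no earlier result for arbitrary chains of intermediate length. Our main result, Thm \ref{main}, is that
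\begin{equation}\label{impl}
\haut\Ascr(B)\ge h\ \implies\ \Frac B=F^{(h)}\ \text{ for some field $F\supseteq\bk$}
\end{equation}
for every $h$ and every $\bk$-domain $B$ of finite transcendence degree. Nothing is assumed about the steps of the chain, and $B$ need not be normal or finitely generated.

Section \ref{Sec:prelim} collects known facts, and Section \ref{Sec:ruled} proves the statement about fields on which \eqref{impl} rests. Section \ref{Sec:appl} contains the main result and its consequences. In particular (Cor.\ \ref{rational}), if $\bk$ is algebraically closed and $B$ is affine then
\begin{equation}\label{crit}
\FML(B)=\bk\ \text{ and }\ \haut\Ascr(B)\ge\dim B-2\ \implies\ \textit{$B$ is rational over $\bk$.}
\end{equation}
Prop.\ \ref{stepone} removes a hypothesis from the chain theorem \cite[Thm 4.8]{Dai}. Thm \ref{connected} shows that, for affine domains over an algebraically closed field, \eqref{impl} does not even depend on local nilpotence: it holds for chains of rings of invariants of arbitrary connected groups of automorphisms.

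Section \ref{Sec:ex} shows that the bounds are optimal. In every dimension $n\ge13$ we construct a smooth affine $\Comp$-domain that is not stably rational and satisfies $\FML(B)=\Comp$, $\haut\Ascr(B)=n-3$ and $\haut\Kscr(B)=n$. So $\dim B-2$ cannot be lowered in \eqref{crit}, and $\Ascr(B)$ cannot be replaced by $\Kscr(B)$, either in \eqref{impl} or in Daigle's theorem.

\subsection*{Notations}
We keep the notations of \cite{Dai}, and quote that paper with the numbering of its arXiv version. The symbol $\subset$ means strict inclusion. A polynomial ring in $n$ variables over $A$ is written $A^{[n]}$, and a field of rational functions in $n$ variables over $F$ is written $F^{(n)}$. For domains $R\subseteq A$, the localization of $A$ at $R\setminus\{0\}$ is $A_R$. A \textit{variety} is an integral separated scheme of finite type over a field; it need not be geometrically integral. Residue fields are denoted by $\kappa$. Bundles are locally trivial in the Zariski topology.

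\section{Preliminaries}\label{Sec:prelim}

\begin{parag}\label{basic}
Let $B$ be a $\bk$-domain. For the following, see \cite[1.1, 3.1, 3.2]{Dai}.
\begin{enumerate}
\item If $D\in\lnd(B)\setminus\{0\}$ and $K=\Frac(\ker D)$, then $K$ contains $\bk$ and is the kernel of the extension of $D$ to $\Frac B$. There exists $x$ such that $B\subseteq K[x]$ and $\Frac B=K(x)=K^{(1)}$.
\item We have $B\cap K_\Delta=A_\Delta$. The ring $A_\Delta$ is factorially closed in $B$ and the field $K_\Delta$ is algebraically closed in $\Frac B$. A strict inclusion in $\Ascr(B)$ or in $\Kscr(B)$ has positive transcendence degree.
\end{enumerate}
\end{parag}

\begin{definition}
Let $R$ be a subring of a field $L$. We say that $L$ is \textit{$m$-ruled over $R$} if $L=F^{(m)}$ for some field $F$ with $R\subseteq F\subseteq L$.
\end{definition}

\begin{parag}\label{known}
We use resolution of singularities freely, including its equivariant form. We also need the following results, valid over any field of characteristic zero.
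\begin{enumerate}
\item\label{WF} \textit{A birational morphism $Y'\to Y$ of smooth projective varieties factors into blow-ups and blow-downs with smooth centers, through smooth projective varieties over $Y$} \cite[Thm 0.3.1 and the remarks following it]{AKMW}.

\item\label{Bit} \textit{The Grothendieck group of schemes of finite type of dimension $\le e$ is generated by the smooth proper varieties $W$ of dimension $\le e$, subject only to $[\emptyset]=0$ and the relations $[\mathrm{Bl}_ZW]-[E]=[W]-[Z]$, where $Z\subseteq W$ is a smooth closed subvariety and $E$ is the exceptional divisor.} This is the form of Bittner's theorem given in \cite[\S2.4]{NO}.

\item\label{pur} \textit{If a finite dominant morphism from a normal variety to a smooth variety is not \'etale at a point, then it is ramified along a prime divisor through that point} \cite[Tag 0BMB]{Stacks}.

\item\label{BB} \textit{Let $\mathbb G_m$ act on a smooth projective variety $Y$, and let $W$ be a connected component of the fixed locus. Then $W$ is smooth, the set of $y\in Y$ with $\lim_{\lambda\to0}\lambda y\in W$ is locally closed, and the limit map makes it an $\aff^e$-bundle over $W$, where $e$ is the number of positive weights normal to $W$.} This is due to Bia{\l}ynicki-Birula and Hesselink; see \cite[Thm 3.2]{Bro}.

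\item\label{hens} \textit{The extensions of a valuation of a field $L$ to an algebraic closure $\bar L$ are conjugate over $L$. For any such extension, the fixed field of the decomposition group is an immediate extension of $L$, that is, it has the same value group and residue field as $L$} \cite[\S3.2, \S5.2]{EP}.

\item\label{KT} \textit{If two smooth proper schemes over a smooth connected curve have birational generic fibers, then their fibers over any closed point are birational over the residue field of that point} \cite[Thm 1]{KT}.

\item\label{uni} \textit{An affine $\bk$-domain with $\FML(B)=\bk$ is geometrically integral and geometrically unirational.} See \cite[Prop.\ 5.1]{AFKKZ}, \cite[Thm 4]{Pop14} and \cite[Cor.\ 4.3]{Dai}.
\end{enumerate}
\end{parag}

\begin{parag}\label{chi}
Let $\Burn_e$ be the free abelian group on the $\bk$-isomorphism classes $[M]$ of finitely generated extensions $M/\bk$ of transcendence degree $e$. For a smooth proper variety $W$ of dimension $\le e$, put
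$$
\chi_e(W)=\big[\bk(W)^{(e-\dim W)}\big]\in\Burn_e .
$$
This respects the relations in \ref{known}\eqref{Bit}. So $\chi_e$ extends to a function on constructible sets of dimension $\le e$ that is additive on disjoint unions. It has two properties that we shall use.
\begin{enumerate}
\item\label{chia} \textit{Let $r\ge1$ and $\dim T'\le e$. If $T'\to T$ is an $\aff^r$-bundle then $\chi_e(T')=0$. If it is a $\proj^r$-bundle then $\chi_e(T')=\chi_e(T)$.}
\item\label{chib} \textit{If $\dim T\le e-m$, then $\chi_e(T)$ is a $\Integ$-linear combination of classes of fields that are $m$-ruled over $\bk$.}
\end{enumerate}
Indeed, additivity reduces (a) to the equality $\chi_e(T\times\aff^1)=0$ for $\dim T<e$. By resolution and induction on $\dim T$, it is enough to check this equality and (b) when $T$ is smooth and proper. In that case both follow from the definition, because $\chi_e(T\times\proj^1)=\chi_e(T)$.
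\end{parag}

\section{Polynomials and ruled fields}\label{Sec:ruled}

The purpose of this section is to prove the following. It plays the part that the Ruled Residue Theorem plays in \cite[Prop.\ 2.2]{Dai}, which corresponds to $m=1$.

\begin{proposition}\label{descent}
Let $K/\bk$ be a finitely generated extension and $L=K(x)=K^{(1)}$. Suppose that $L=E^{(m)}$, where the subfield $E$ contains $\bk$ and an element of $K[x]\setminus K$. Then $K$ is $m$-ruled over $\bk$.
\end{proposition}

We shall compute in two ways an invariant of the set of poles of an element of $E\cap K[x]$. This invariant is a version, for sets of valuations, of the one introduced by Kontsevich and Tschinkel \cite{KT} after work of Larsen and Lunts \cite{LL} and of Nicaise and Shinder \cite{NS}; see also \cite{NO} and \cite{Bur}. The use of discs centered at roots of derivatives comes from cell decomposition in valued fields \cite{Pas}, and the use of measures invariant under definable bijections from \cite{HK}.

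\begin{subparag}
Let $L/\bk$ be finitely generated, of transcendence degree $n\ge1$. By a \textit{model} of $L$ we mean a smooth projective $\bk$-variety with function field $L$. Let $\Val(L)$ be the set of equivalence classes of valuations of $L$, of any rank, that are trivial on $\bk$. We write valuations multiplicatively. For a projective variety $Y$ with function field $L$, the center map $c_Y:\Val(L)\to Y$ is surjective.

Call a subset of $\Val(L)$ \textit{thin} if it is a finite Boolean combination of sets $\{|a|\le1\}$, $a\in L$, and does not contain the trivial valuation. There is a model on which finitely many given elements of $L$ are morphisms to $\proj^1$. So the thin sets are exactly the sets $c_Y^{-1}(T)$, where $Y$ is a model and $T\subseteq Y$ is constructible of dimension $<n$.
\end{subparag}

\begin{sublemma}\label{measure}
The rule $\mu\big(c_Y^{-1}(T)\big)=\chi_{n-1}(T)$ defines an additive function $\mu$ from thin subsets of $\Val(L)$ to $\Burn_{n-1}$.
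\end{sublemma}

\begin{proof}
Two models are dominated by a third. So by \ref{known}\eqref{WF} it suffices to see that $\chi_{n-1}(T)$ is unchanged when $T$ is replaced by its inverse image under a blow-up with smooth center $Z$. This replaces $T\cap Z$ by a projective bundle over it, of dimension $<n$, and \ref{chi}\eqref{chia} applies.
\end{proof}

\begin{sublemma}\label{immediate}
Let $L'/L$ be finite and let $\Sigma'\subseteq\Val(L')$ be thin. Suppose that the restriction map $\Sigma'\to\Val(L)$ is injective and that each element of $\Sigma'$ is immediate over its restriction. Then the image $\Sigma$ of $\Sigma'$ is thin and $\mu(\Sigma)=\mu(\Sigma')$.
\end{sublemma}

\begin{proof}
Finitely many elements $a\in L'$ occur in the definition of $\Sigma'$. Choose a model $Y$ of $L$ on which, for each such $a$, the coefficients of the minimal polynomial of $a$ define a morphism to a projective space. Let $\pi:Y'\to Y$ be the normalization of $Y$ in $L'$. The closure of the graph of $a$ in $Y'\times\proj^1$ is finite and birational over $Y'$, so $a$ is a morphism $Y'\to\proj^1$. Hence $\Sigma'=c_{Y'}^{-1}(T')$ with $T'$ constructible of dimension $<n$. Let $y'\in T'$ and $y=\pi(y')$.

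We claim that $\pi$ is \'etale at $y'$. If not, \ref{known}\eqref{pur} gives a prime divisor $P$ through $y'$ with ramification index $e>1$. Compose $\operatorname{ord}_P$ with a valuation of $\bk(P)$ centered at $y'$. The result is an element of $\Sigma'$ whose value group maps onto $\Integ$, in such a way that the values of $L^*$ map onto $e\Integ$. This contradicts immediacy. So $T'$ lies in the smooth locus of $Y'$. Resolving $Y'$ without changing that locus, we get $\mu(\Sigma')=\chi_{n-1}(T')$.

Every $v\in\Val(L)$ centered at $y$ has an extension $w$ centered at $y'$, because in a Galois closure the points over $y$ are conjugate. This has three consequences. First, $\Sigma=c_Y^{-1}(\pi(T'))$, so $\Sigma$ is thin. Second, $\pi$ is injective on $T'$, since two points over $y$ would give two extensions of $v$ in $\Sigma'$. Third, we may use a regular system of parameters at $y$ to choose $v$ with $\kappa(v)=\kappa(y)$, and then $\kappa(y')\subseteq\kappa(w)=\kappa(v)=\kappa(y)$.

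Thus $T'\to\pi(T')$ is bijective and preserves residue fields. By noetherian induction it is a piecewise isomorphism, so $\chi_{n-1}(T')=\chi_{n-1}(\pi(T'))$.
\end{proof}

In the next two lemmas, $L=K(x)$ is as in Prop.\ \ref{descent}.

\begin{sublemma}\label{monomial}
Let $g=ax^j$ with $a\in K^*$ and $j\ge1$, and let $\Theta\subseteq\Val(K)$ be thin (or empty, if $K/\bk$ is finite). Then
$$
\mu\{|g|>1\}=[K]\qquad\text{and}\qquad \mu\{\,v\ :\ v|_K\in\Theta,\ |g|_v\le1\,\}=0 .
$$
\end{sublemma}

\begin{proof}
Write $\Theta=c_Z^{-1}(T)$ with $Z$ a model of $K$. Let $\mathbb G_m$ act on $Z\times\proj^1$ by scaling $x$, and let $Y$ be an equivariant projective resolution of the closure of the graph of $g$. The projection $\pi:Y\to Z$ is invariant, and $g:Y\to\proj^1$ satisfies $g(\lambda y)=\lambda^jg(y)$. We have to evaluate $\chi_{n-1}$ on
$$
T_1=g^{-1}(\infty)\qquad\text{and}\qquad T_2=\pi^{-1}(T)\setminus T_1 .
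$$

The strict transform $W_0$ of $Z\times\{\infty\}$ is a component of the fixed locus. It has function field $K$, lies in $T_1$, and has negative normal weight. Every other component has a positive normal weight. Indeed, a component without one attracts a dense open set for the inverse action, by \ref{known}\eqref{BB}, and only one component can do so.

Let $y\in Y$ and $y_0=\lim_{\lambda\to0}\lambda y$. Then $\pi(y_0)=\pi(y)$, and $g(y_0)$ is $\infty$ or $0$ according as $g(y)$ is infinite or finite. So $y\in T_i$ if and only if $y_0\in T_i$. By \ref{known}\eqref{BB}, $T_i$ is therefore the disjoint union of $T_i\cap W_0$ and of affine space bundles of positive rank. By \ref{chi}\eqref{chia}, $\chi_{n-1}(T_i)=\chi_{n-1}(T_i\cap W_0)$. This is $[K]$ for $i=1$ and $0$ for $i=2$.
\end{proof}

\begin{sublemma}\label{polynomial}
If $f\in K[x]\setminus K$ then $\mu\{|f|>1\}=[K]$.
\end{sublemma}

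\begin{proof}
Write $f=p(x)$ with $p\in K[X]$ of degree $d$, and put $p_i=p^{(i)}/i!$. Let $a$ belong to an extension of $K$ that carries a valuation trivial on $\bk$. If $|p(a)|\le1$, define the \textit{type} of $a$ to be the largest $j\in\{1,\dots,d\}$ at which $|p_j(a)|^{1/j}$ is maximal. If $|p(a)|>1$, then $a$ has no type. Note that $p_j(a)\ne0$ when $a$ has type $j$, because $p_d$ is a nonzero constant. For the trivial valuation, all elements have type $d$.

Suppose that the valued field is algebraically closed and that $a$ has type $j$. Consider the disc $U(a)=\{b:|p_j(a)(b-a)^j|\le1\}$. We claim:
\begin{equation}\label{disc}
\begin{minipage}{.82\linewidth}\it
Each $b\in U(a)$ has type $j$ and satisfies $U(b)=U(a)$. Moreover, $U(a)$ contains exactly one root of $p_{j-1}$.
\end{minipage}
\end{equation}
To see this, choose $\rho$ with $\rho^jp_j(a)=1$. Since $a$ has type $j$, the polynomial $q(X)=p(a+\rho X)$ has coefficients in the valuation ring and its reduction has degree $j$. If $b=a+\rho u$ with $|u|\le1$, the same is true of $p(b+\rho X)=q(u+X)$. So $b$ has type $j$ and $|p_j(b)|=|p_j(a)|$, which gives the first assertion. The residue characteristic is zero, so the reduction of $q^{(j-1)}$ has degree $1$. Hence $q^{(j-1)}$ has exactly one root in the valuation ring, and \eqref{disc} is proved.

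Let $\Sigma_j\subseteq\Val(L)$ be the set of valuations for which $x$ has type $j$. For each monic irreducible factor $P$ of $p_{j-1}$ in $K[X]$, write $K_P=K[X]/(P)=K(c)$, where $c$ is the class of $X$, and define
\begin{align*}
\Theta_{j,P}&=\{\,u\in\Val(K_P)\ :\ c\text{ has type }j\,\},\\
\Sigma_{j,P}&=\{\,w\in\Val(K_P(x))\ :\ w|_{K_P}\in\Theta_{j,P},\ |p_j(c)(x-c)^j|_w\le1\,\}.
\end{align*}
All these sets are defined by finitely many inequalities.

Let $v\in\Val(L)$, and extend it to a valuation $\bar v$ of $\bar L$. By \ref{known}\eqref{hens}, each extension $w$ of $v$ to some $K_P(x)$ is induced by an $L$-embedding $K_P(x)\to\bar L$, that is, by a root $c\in\bar L$ of $p_{j-1}$. By \eqref{disc}, $w\in\Sigma_{j,P}$ if and only if $v\in\Sigma_j$ and $c\in U(x)$. When $v\in\Sigma_j$ there is exactly one such root. Being unique, it is fixed by the decomposition group of $\bar v$, so $w$ is immediate over $v$. We have shown that restriction is a bijection
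$$
\textstyle\bigsqcup_P\Sigma_{j,P}\longrightarrow\Sigma_j
$$
and that each element of the source is immediate over its image.

Suppose that $j<d$. Then $\Theta_{j,P}$ and $\Sigma_{j,P}$ are thin, and they are empty if $p_j(c)=0$. Lemma \ref{monomial}, applied with the variable $x-c$, gives $\mu(\Sigma_{j,P})=0$. By Lemma \ref{immediate}, $\mu(\Sigma_j)=0$.

For $j=d$ the polynomial $p_{d-1}$ has a single root $c\in K$, and $\Sigma_d=\Sigma_{d,P}$ with $P=X-c$. The complement of $\Theta_{d,P}$ is thin. With $g=p_d\cdot(x-c)^d$, we get two partitions of the complement of $\Sigma_d$ into thin sets:
$$
\{|f|>1\}\sqcup\Sigma_1\sqcup\dots\sqcup\Sigma_{d-1}
=\{|g|>1\}\sqcup\{\,v:v|_K\notin\Theta_{d,P},\ |g|_v\le1\,\}.
$$
The left side has measure $\mu\{|f|>1\}$. The right side has measure $[K]$ by Lemma \ref{monomial}.
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{descent}]
Let $f\in E\cap K[x]$, $f\notin K$, and let $n=\trdeg_\bk L$. Choose a model $X$ of $E$ on which $f$ is a morphism to $\proj^1$, and let $T=f^{-1}(\infty)$. Then $\dim T\le n-1-m$, and $X\times\proj^m$ is a model of $L$. Lemma \ref{polynomial} and \ref{chi}\eqref{chia} give
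$$
[K]=\mu\{|f|>1\}=\chi_{n-1}(T\times\proj^m)=\chi_{n-1}(T).
$$
By \ref{chi}\eqref{chib}, $[K]$ is a linear combination of classes of $m$-ruled fields. Since $\Burn_{n-1}$ is free on isomorphism classes, $K$ is $\bk$-isomorphic to one of these fields.
\end{proof}

\section{Applications}\label{Sec:appl}

\subsection*{Chains of arbitrary length}
The main result is the following.

\begin{theorem}\label{main}
Let $B$ be a $\bk$-domain with $\trdeg_\bk B<\infty$, and let $A_0\subset A_1\subset\dots\subset A_h$ $(h\ge1)$ be a chain in $\Ascr(B)$.
\begin{enumerate}
\item $\Frac B$ is $h$-ruled over $A_0$.
\item For every nonzero $D\in\lnd(B)$, the field $\Frac(\ker D)$ is $(h-1)$-ruled over $A_0\cap\ker D$, and hence over $\bk$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L=\Frac B$. For $1\le i\le h$, choose $f_i\in A_i\setminus A_{i-1}$. As $A_{i-1}\in\Ascr(B)$, some $D_i\in\lnd(B)$ vanishes on $A_{i-1}$ but not on $f_i$. Put $K_i=\Frac(\ker D_i)$. Let $\Delta\subseteq\lnd(B)$ be a finite set containing $D_1,\dots,D_h$, and define
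$$
C_i=K_\Delta(f_1,\dots,f_i)\qquad(0\le i\le h).
$$
Then $C_{i-1}\subseteq K_i$. The extension $L/C_0$ is finitely generated; this is clear if $B$ is affine, and is Lemma \ref{fg} in general.

We prove by descending induction that $L$ is $(h-i)$-ruled over $C_i$. There is nothing to prove for $i=h$. Let $i\ge1$ and suppose that $L=E^{(h-i)}$ with $C_i\subseteq E$. By \ref{basic} we have $L=K_i(x)$ with $f_i\in K_i[x]\setminus K_i$. Since $f_i\in E$, Prop.\ \ref{descent} applies over the ground field $C_{i-1}$, and shows that $K_i$ is $(h-i)$-ruled over $C_{i-1}$. So $L=K_i^{(1)}$ is $(h-i+1)$-ruled over $C_{i-1}$, which completes the induction.

Taking $\Delta=\{D_1,\dots,D_h\}$, we have $A_0\subseteq C_0$ and obtain (a).

For (b), take $\Delta=\{D,D_1,\dots,D_h\}$, so that $A_0\cap\ker D\subseteq C_0$. We saw that $K_1$ is $(h-1)$-ruled over $C_0$. Since $B$ is not the union of two proper subgroups, some $f\in B$ lies outside $\ker D\cup\ker D_1$. Lemma \ref{polynomial}, over the ground field $C_0$, gives $[\Frac(\ker D)]=\mu\{|f|>1\}=[K_1]$, and (b) follows.
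\end{proof}

\begin{remark}
The case $h=2$ recovers \cite[Cor.\ 2.3]{Dai}, whose statement about kernels extends a theorem of Deveney and Finston \cite{DF}. If $B$ is affine and $h=\dim B$, then the field $F$ in $\Frac B=F^{(h)}$ is the algebraic closure of $\bk$ in $\Frac B$, and we recover the rationality statement of \cite[Thm 4.11(c)]{Dai}.
\end{remark}

The Theorem says all that can be said about $\Frac B$ from the height alone. The next result makes this precise, and extends \cite[Cor.\ 2.4]{Dai} from $h=2$ to all $h$.

\begin{corollary}\label{birational}
Let $L/\bk$ be finitely generated and $h\ge2$. The following are equivalent:
\begin{enumerate}
\item $L$ is $h$-ruled over $\bk$;
\item $L=\Frac B$ for some affine $\bk$-domain $B$ with $\haut\Ascr(B)=h$;
\item $L=\Frac B$ for some affine $\bk$-domain $B$ with $\haut\Ascr(B)\ge h$ and $\ML(B)=\bk$.
\end{enumerate}
\end{corollary}

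\begin{proof}
By Thm \ref{main}, (b) and (c) each imply (a). Conversely, write $L=F(x_1,\dots,x_h)=F^{(h)}$ and $F=\bk(r_1,\dots,r_s)$, with $r_1=1$ and all $r_j\ne0$.

For (b), let $R=\bk[r_1^{\pm1},\dots,r_s^{\pm1}]$ and $B=R[x_1,\dots,x_h]$. Locally nilpotent derivations vanish on units, so $R\subseteq\ML(B)$ and $\haut\Ascr(B)\le h$. The rings $R[x_1,\dots,x_i]$ form a chain of length $h$ in $\Ascr(B)$.

For (c) we use the construction of \cite[Prop.\ 2.1]{Dai}. Let $B$ be the $\bk$-algebra generated by all $r_jx_i$. The derivations $x_i\,\partial/\partial x_l$ $(i\ne l)$ preserve $B$ and are locally nilpotent. So the rings $B\cap F[x_1,\dots,x_i]$, $0\le i\le h$, form a chain of length $h$ in $\Ascr(B)$. Its first term is $B\cap F=\bk$.
\end{proof}

\subsection*{Large height}

\begin{corollary}\label{rational}
Let $B$ be an affine $\bk$-domain of dimension $n\ge2$. Assume that $\FML(B)=\bk$, or more generally that $B$ is geometrically integral and geometrically unirational.
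\begin{enumerate}
\item If $\haut\Ascr(B)\ge n-2$, then $B$ is geometrically rational. In particular, $B$ is rational if $\bk$ is algebraically closed.
\item If $\haut\Ascr(B)\ge n-1$, then $\Frac B=F^{(n-1)}$ where $F$ is the function field of a smooth conic over $\bk$. In this case $B$ is rational over $\bk$ if and only if $\Spec B$ has a smooth $\bk$-point.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assumption implies the second, by \ref{known}\eqref{uni}. Thm \ref{main} gives $\Frac B=F^{(n-e)}$ with $\trdeg_\bk F=e$, where $e=2$ in (a) and $e=1$ in (b). The field $F$ is geometrically unirational, hence geometrically rational by the theorems of Castelnuovo and L\"uroth. This proves (a) and the first part of (b). A smooth $\bk$-point of $\Spec B$ gives a $\bk$-point of the conic by the Lang--Nishimura lemma, and then $F=\bk^{(1)}$. The converse holds because $\bk$ is infinite.
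\end{proof}

\begin{remark}
If $\FML(B)=\bk$ and $n\ge2$ then $\haut\Ascr(B)\ge2$. So part (a) contains the rationality theorem for $n\le4$ in \cite[Cor.\ 2.6(b)]{Dai}. It also contains both cases of \cite[Prop.\ 4.15]{Dai}, without the assumption that $B$ is factorial.
\end{remark}

\subsection*{Extensions of transcendence degree one}
In \cite[Thm 4.8]{Dai}, the following conclusion is obtained when $B$ is affine and one of $\Frac A_h$, $\Frac A_{h-1}$ belongs to $\Kscr(B)$. Neither assumption is needed.

\begin{proposition}\label{stepone}
Let $B$ be a normal $\bk$-domain and $A_0\subset\dots\subset A_h$ a chain in $\Ascr(B)$ with $\trdeg(A_i:A_{i-1})=1$ for all $i$. Then $(A_i)_{A_{i-1}}=(\Frac A_{i-1})^{[1]}$ for all $i$, so $\Frac A_h=(\Frac A_0)^{(h)}$.
\end{proposition}

\begin{proof}
Write $R=A_{i-1}$, $A=A_i$ and $F=\Frac R$. An element of $\Frac B$ that is algebraic over $F$ lies in $B_R$, by normality. It is killed by every derivation that kills $R$, so it lies in $F$. Thus $F$ is algebraically closed in $\Frac B$.

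Choose $D\in\lnd(B)$ vanishing on $R$ but not on $A$, and write $B\subseteq K[x]$ as in \ref{basic}. The ring $A$ is normal, being factorially closed in $B$. Since $K/F$ is a regular extension, $K\otimes_FA_R$ is a normal domain of transcendence degree $1$ over $K$. Its image in $K[x]$ also has transcendence degree $1$, so the map $K\otimes_FA_R\to K[x]$ is injective. A normal $K$-subalgebra of $K[x]$ other than $K$ is a $K^{[1]}$ \cite{Zaks}. As the affine line has no nontrivial forms in characteristic zero (see \cite[4.1(e)]{Dai}), we get $A_R=F^{[1]}$.
\end{proof}

\subsection*{Connected groups of automorphisms}
In this subsection $\bk$ is algebraically closed, $B$ is an affine $\bk$-domain, $L=\Frac B$, and unmarked tensor products are over $\bk$.

\begin{definition}
A \textit{family} over a smooth irreducible affine curve $\Gamma$ is a $\bk[\Gamma]$-automorphism $\phi$ of $B\otimes\bk[\Gamma]$. Its \textit{members} are its specializations at the closed points of $\Gamma$. It is a family \textit{in} a subgroup $G\subseteq\Aut_\bk(B)$ if all its members lie in $G$. We call $G$ \textit{connected} if each $g\in G$ belongs, together with the identity, to some family in $G$.
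\end{definition}

This is Ramanujam's notion \cite{Ram}: allowing parameter varieties of higher dimension changes nothing, since two closed points of a variety lie on a curve. In particular, a group generated by connected subgroups is connected. So every element of $\Ascr(B)$ is the ring of invariants $B^G$ of a connected group $G$. A connected group need not be algebraic, or generated by algebraic groups.

\begin{theorem}\label{connected}
Let $\bk$ be algebraically closed and $B$ an affine $\bk$-domain. Let $A_0\subset\dots\subset A_h$ be subrings of $B$, each of which is the ring of invariants of a connected subgroup of $\Aut_\bk(B)$. Then $\Frac B$ is $h$-ruled over $A_0$. If moreover $B$ is unirational and $h\ge\dim B-2$, then $B$ is rational.
\end{theorem}

The group that moves $A_1$ may contain no additive subgroup, so Prop.\ \ref{descent} does not apply directly. We produce a polynomial family by rescaling near a pole, in the manner of Zalcman's lemma in complex analysis. The limit exists only on a subring of $B$, and \ref{known}\eqref{KT} extends it to $L$.

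\begin{subparag}
Let $G$ be connected and let $R\subseteq B$ be a $G$-stable $\bk$-subalgebra. A family $\phi$ in $G$ restricts to an automorphism of $R\otimes\bk[\Gamma]$. Since $B$ is affine, the logarithmic derivative $(d\phi)\phi^{-1}$ belongs to $\Der_\bk(B)\otimes\Omega^1(\Gamma)$. Its coefficients preserve $R$, and we denote its restriction by
$$
\omega_\phi\in\Der_\bk(R)\otimes\Omega^1(\Gamma).
$$
This is a $1$-form with values in a finite-dimensional vector space, so it has an order at each place of $\bk(\Gamma)$. For $r\in R$ and families $\phi,\phi'$ in $G$ over $\Gamma$, we have
\begin{equation}\label{logder}
d(\phi(r))=\omega_\phi(\phi(r)),\qquad \omega_{\phi\phi'}=\omega_\phi+\phi\,\omega_{\phi'}\phi^{-1}.
\end{equation}
\end{subparag}

\begin{sublemma}\label{poles}
If the image of $G$ in $\Aut(R)$ is nontrivial, then some $\omega_\phi$ has a pole. If it is noncommutative, then some $\omega_\phi$ has a pole of order at least $2$.
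\end{sublemma}

\begin{proof}
If the image is nontrivial, some $\phi(r)$ is nonconstant on $\Gamma$, and so has a pole of some order $e\ge1$. Then $d(\phi(r))$ has a pole of order $e+1$, and $\omega_\phi$ has a pole by \eqref{logder}.

Now suppose that all poles of all $\omega_\phi$ are simple. Let $\phi,\phi'$ be families in $G$ over $\Gamma,\Gamma'$, both containing the identity. Let $V\subseteq\Der_\bk(R)$ be the span of the values of $\omega_{\phi'}$. For $\delta\in V$ we have $\phi\delta\phi^{-1}\in\Der_\bk(R)\otimes\bk[\Gamma]$, and we claim that this element is constant.

If not, there is a place $\gamma$ of $\bk(\Gamma)$ at which the largest pole order $e$ of the elements $\phi\delta\phi^{-1}$, $\delta\in V$, is positive. The $\delta$ that give a smaller order form a proper subspace of $V$. Choose $\gamma'\in\Gamma'$ at which the value of $\omega_{\phi'}$ is outside this subspace. Embed $\bk(\Gamma)$ and $\bk(\Gamma')$ in $\bk((\lambda))$ by sending local parameters at $\gamma$ and $\gamma'$ to $\lambda^2$ and $\lambda$. The compositum is the function field of a curve over which $\phi\phi'$ is a family in $G$. At $\lambda=0$ the form $\omega_\phi$ has at most a simple pole, while $\phi\,\omega_{\phi'}\phi^{-1}$ has a pole of order $2e$. By \eqref{logder}, $\omega_{\phi\phi'}$ has a pole of order $2e\ge2$. This contradiction proves the claim.

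As $\phi$ contains the identity, the claim gives $\phi\delta\phi^{-1}=\delta$. So every $g\in G$ commutes with $\omega_{\phi'}$, that is, $\omega_{g\phi'}=\omega_{\phi'}$. By \eqref{logder}, the family $\phi'^{-1}g\phi'$ is then constant on $R$, with value $g$. Since $\phi'$ was arbitrary, the image of $G$ is commutative.
\end{proof}

\begin{sublemma}\label{limit}
Suppose that some $\omega_\phi$ has a pole of order $j+1$, where $j\ge0$. Then there is an automorphism $\Phi$ of $L(t)=L^{(1)}$, fixing $R^G$ pointwise, with the following property.
\begin{enumerate}
\item If $j\ge1$, then $\Phi(R)\subseteq R[t]$ and $\Phi(R)\nsubseteq R$.
\item If $j=0$, then $\Phi(r)=(1+t)^ir$ for some $r\in R\setminus\{0\}$ and $i\in\Integ\setminus\{0\}$.
\end{enumerate}
\end{sublemma}

\begin{proof}
Let $\lambda\in\bk(\Gamma)$ be a local parameter at the pole, and write $\omega_\phi=\lambda^{-j-1}(\delta+\lambda\delta_1+\cdots)\,d\lambda$ with $\delta\ne0$. Put $S=\bk[t]$ if $j\ge1$, and $S=\bk[t,(1+t)^{-1}]$ if $j=0$. Embed $\bk(\Gamma)$ in $S((\lambda))$ in two ways: by Laurent expansion, and by Laurent expansion followed by the substitution $\lambda\mapsto\lambda(1+t\lambda^j)$. The two images generate over $\bk(t)$ a function field of one variable $M\subseteq\bk(t)((\lambda))$. The discrete valuation ring $O=M\cap\bk(t)[[\lambda]]$ has uniformizer $\lambda$ and residue field $\bk(t)$.

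The two embeddings turn $\phi$ into $M$-automorphisms $\phi_1,\phi_2$ of $B\otimes M$. Let $\psi=\phi_2\phi_1^{-1}$. It restricts to an automorphism of $R\otimes M$ that fixes $R^G$. For $r\in R$, the element $\psi(r)$ lies in $R\otimes S((\lambda))$ and takes the value $r$ at $t=0$. By \eqref{logder} and the chain rule,
$$
\partial_t\psi(r)=\theta(\psi(r)),\qquad \theta\in\Der_\bk(R)\otimes S[[\lambda]],
$$
where the reduction $\theta_0$ of $\theta$ modulo $\lambda$ is $\delta$ if $j\ge1$, and $\delta/(1+t)$ if $j=0$.

If $\psi(r)$ had a pole in $\lambda$, its leading coefficient $u\in R\otimes S$ would satisfy $u(0)=0$ and $\partial_tu=\theta_0(u)$. Comparing orders of vanishing at $t=0$ gives $u=0$, which is absurd. So $\psi$ maps $R\otimes O$ into itself, and induces a $\bk(t)$-endomorphism $\psi_0$ of $R\otimes\bk(t)$ with
\begin{equation}\label{ode}
\psi_0(r)\in R\otimes S,\qquad \psi_0(r)|_{t=0}=r,\qquad \partial_t\psi_0(r)=\theta_0(\psi_0(r)).
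\end{equation}
The middle equality shows that $\psi_0$ is injective. Hence $\psi$ preserves the $\lambda$-adic order on $R\otimes M$. It follows that $\psi$ is an automorphism of $R\otimes O$, and that $\psi_0$ is an automorphism.

If $j\ge1$, then \eqref{ode} gives $\psi_0(r)=r+t\delta(r)+\cdots\in R[t]$, so $\psi_0$ has property (a). If $j=0$, write $\psi_0(r)=\sum_i r_i(1+t)^i$. Then \eqref{ode} gives $r=\sum r_i$ and $\delta(r_i)=ir_i$. As $\delta\ne0$, it has an eigenvector $r$ with nonzero integer eigenvalue $i$, and for this $r$ we get $\psi_0(r)=(1+t)^ir$. So $\psi_0$ has property (b).

It remains to extend $\psi_0$ from $N(t)$ to $L(t)$, where $N=\Frac R$. Let $O_N$ be the localization of $R\otimes O$ at the prime ideal $(\lambda)$. It is the local ring of a rational point on a smooth curve over $N(t)$, and $\psi$ acts on it. Let $Y$ be a smooth projective $N$-variety with function field $L$. Let $\mathscr Y=Y\otimes_NO_N$, and let $\mathscr Y'$ be the pullback of $\mathscr Y$ by the automorphism $\psi$ of $O_N$. Both extend to smooth projective schemes over a neighborhood of the point. Their generic fibers are birational over $\Frac O_N$, because $\psi$ extends to an automorphism of the function field $\Frac(B\otimes M)$ of $\mathscr Y$. By \ref{known}\eqref{KT}, their special fibers are birational over $N(t)$. These fibers are $Y\otimes_NN(t)$ and its pullback by $\psi_0$. So $\psi_0$ extends to an automorphism $\Phi$ of $L(t)$.
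\end{proof}

\begin{proof}[Proof of Thm \ref{connected}]
We use induction on $h$, the case $h=0$ being trivial. Let $h\ge1$. The inductive hypothesis gives $L=E^{(h-1)}$ with $A_1\subseteq E$. Write $A_i=B^{G_i}$ with $G_i$ connected, and let $G$ be generated by $G_0$ and $G_1$. Then $G$ is connected and $B^G=A_0$. Let $R$ be the algebra generated by all $g(A_1)$, $g\in G$. The group $G$ acts nontrivially on $R$, and $R^G=A_0$.

Suppose first that some $\omega_\phi$ has a pole of order at least $2$, and let $\Phi$ be as in Lemma \ref{limit}(a). There exist $g\in G$ and $f\in g(A_1)$ with $\Phi(f)\in L[t]\setminus L$. Replace $E$ by $g(E)$, so that $f\in E$ and still $A_0\subseteq E$, and put $x=t$.

Otherwise, Lemma \ref{poles} shows that some $\omega_\phi$ has a simple pole and that the image of $G$ in $\Aut(R)$ is commutative. Then $G_1$ fixes each $g(A_1)$ pointwise, so $R=A_1\subseteq E$. Lemma \ref{limit}(b) gives $\Phi$ and a nonzero $f\in E$ with $\Phi(f)=x^if$, where $i>0$ and $x=(1+t)^{\pm1}$.

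In both cases $L(x)=L(t)=\Phi(E)^{(h)}$, and $\Phi(E)$ contains $A_0$ and an element of $L[x]\setminus L$. By Prop.\ \ref{descent} over the ground field $\Frac A_0$, the field $L$ is $h$-ruled over $A_0$. The last assertion follows as in Cor.\ \ref{rational}.
\end{proof}

\section{Some examples}\label{Sec:ex}

We now show that neither bound in Cor.\ \ref{rational} can be improved: height $n-3$ does not give geometric rationality, and height $n-1$ does not give rationality. Domains with $\FML(B)=\bk$ that are not stably rational were constructed by Popov \cite{Pop13}; our task is to control the two heights.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item For every $n\ge13$ there is a smooth affine $\Comp$-domain $B$ of dimension $n$ that is not stably rational and satisfies
$$
\FML(B)=\Comp,\qquad\haut\Ascr(B)=n-3,\qquad\haut\Kscr(B)=n .
$$
\item Suppose that some smooth conic over $\bk$ has no $\bk$-point. For every $n\ge5$ there is a smooth affine $\bk$-domain $B$ of dimension $n$ that is not unirational over $\bk$ and satisfies
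$$
\FML(B)=\bk,\qquad\haut\Ascr(B)=n-1,\qquad\haut\Kscr(B)=n .
$$
\end{enumerate}
\end{theorem}

Both parts come from one construction. It combines Jouanolou's trick with the fiber square of a conic bundle, which Bogomolov, Karzhemanov and Kuyumzhiyan \cite{BKK} used to obtain infinitely transitive models.

\begin{sublemma}\label{construction}
Let $X$ be a smooth projective $\bk$-variety of dimension $d$, with function field $K$. Let $X\to S_i$ $(1\le i\le r$, $r\ge1)$ be morphisms of varieties whose generic fibers are smooth conics, and put $F_i=\bk(S_i)\subset K$. Let $J\to X$ be a torsor under a vector bundle, with $J$ affine.

Then there is a smooth affine $\bk$-domain $B$ of dimension $n=\dim J+2r+1$ such that $\Frac B=K^{(n-d)}$ and $K,F_1,\dots,F_r\in\Kscr(B)$. Moreover, $\Kscr(B)$ contains a chain $K\subset K_1\subset\dots\subset K_{n-d}$ with $K_j=\Frac(B\cap K_j)$ for all $j$.
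\end{sublemma}

\begin{proof}
We begin with a general observation. Let $B$ be affine and let $R$ be a subalgebra such that $B_R=R_R[y_1,\dots,y_e]=R_R^{[e]}$. Each $\partial/\partial y_j$ has a nonzero $R$-multiple that restricts to an element of $\lnd(B)$. Therefore:
\begin{equation}\label{obs}
\begin{minipage}{.82\linewidth}\it
For $0\le j\le e$, the field $R_R(y_1,\dots,y_j)$ belongs to $\Kscr(B)$ and is the field of fractions of its intersection with $B$.
\end{minipage}
\end{equation}

Embed $X$ in a projective space. Let $\hat X$ be the affine cone over $X$, and let $H\to X$ be the tautological line bundle, with its birational morphism $H\to\hat X$. Put $Y_0=J\times_XH$. The generic fiber of $Y_0\to\hat X$ is an affine space.

Fix $i\ge1$. A subscript $\eta$ will denote the fiber over the generic point of $S_i$. Let $C=X_\eta$, and let $V$ be the complement of the diagonal in $C\times_{F_i}C$. Both projections $p_1,p_2:V\to C$ are torsors under line bundles. Since $J_\eta$ is affine, the torsor $J_\eta\times_{C,p_1}V\to J_\eta$ is a line bundle. Since $J$ is smooth, it extends to a line bundle $\Lambda\to J$. Let
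$$
\sigma:\Lambda_\eta\longrightarrow V\xrightarrow{\ p_2\ }C .
$$
The generic fiber of $\sigma$ is a torsor under a vector bundle on an affine line, so it is an affine space.

The sheaf $\sigma^*\mathscr O(1)$ extends to an invertible sheaf $\mathscr M$ on the smooth variety $\Lambda$. After twisting by a divisor disjoint from $\Lambda_\eta$, we may assume that the pullbacks of the homogeneous coordinates extend to sections of $\mathscr M$. Let $Y_i\to\Lambda$ be the line bundle whose sheaf of sections is $\mathscr M^{-1}$. The extended coordinates define a dominant morphism $Y_i\to\hat X$. Away from the inverse image of the vertex this is a morphism over $S_i$, because it is so generically. Its generic fiber therefore lies in $(Y_i)_\eta=\Lambda_\eta\times_{\sigma,C}H_\eta$. So that fiber is a base change of the generic fiber of $\sigma$, and is an affine space.

Let $Y=Y_0\times_JY_1\times_J\dots\times_JY_r=\Spec B$. This is a tower of $2r+1$ line bundles over $J$, so it is smooth and affine of dimension $n$. We embed $K$ in $\Frac B$ by means of $Y\to J\to X$; then $\Frac B=K^{(n-d)}$. Each $Y\to Y_i$ is also a tower of line bundles, and line bundles on affine spaces are trivial. So for $0\le i\le r$ the generic fiber of $Y\to Y_i\to\hat X$ is an affine space. Let $N_i\subseteq\Frac B$ be the corresponding copy of $\bk(\hat X)$. By \eqref{obs}, $N_i\in\Kscr(B)$. We have $N_0=K^{(1)}$, so \eqref{obs} also gives the chain $K_1\subset\dots\subset K_{n-d}$, with $K_1=N_0$.

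The variety $Y$ is a line bundle over $Y'=Y_1\times_J\dots\times_JY_r$, so $\bk(Y')\in\Kscr(B)$. Now $K\subseteq N_0\cap\bk(Y')\subset N_0$. By \ref{basic}(b) the middle field is algebraic over $K$, and hence equal to $K$. So $K\in\Kscr(B)$.

Finally, let $i\ge1$. We have $F_i\subseteq N_i$. We also have $K\nsubseteq N_i$, because $p_1$ is not constant on the generic fiber of $p_2$. So $F_i\subseteq K\cap N_i\subset K$. As $F_i$ is algebraically closed in $K$, the same argument gives $F_i=K\cap N_i\in\Kscr(B)$.
\end{proof}

\begin{proof}[Proof of Thm \ref{sharp}]
(a) Let $X$ be a very general double cover of $\proj^1\times\proj^1\times\proj^1$ branched along a divisor of degree $(2,2,2)$. By Hassett and Tschinkel \cite[Thm 1 and \S2]{HT}, $X$ is not stably rational. Its three projections to $\proj^1\times\proj^1$ are conic bundles, and correspond to subfields $\Comp(s_2,s_3)$, $\Comp(s_1,s_3)$, $\Comp(s_1,s_2)$ of $K=\Comp(X)$.

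Let $Q$ be the complement of the diagonal in $\proj^1\times\proj^1$. It is affine, and is a torsor under a line bundle on $\proj^1$. Let $J$ be the pullback to $X$ of $Q^3\times\aff^{n-13}\to(\proj^1)^3$. Then $J$ is affine of dimension $n-7$, and Lemma \ref{construction} gives a domain $B$ of dimension $n$ that is not stably rational. As $\Kscr(B)$ is closed under intersection, it contains the chain
$$
\Comp\subset\Comp(s_1)\subset\Comp(s_1,s_2)\subset K\subset K_1\subset\dots\subset K_{n-3}.
$$
So $\FML(B)=\Comp$ and $\haut\Kscr(B)=n$. The chain $\Comp\subset B\cap K_1\subset\dots\subset B\cap K_{n-3}$ gives $\haut\Ascr(B)\ge n-3$, and equality holds by Cor.\ \ref{rational}(a).

(b) Let $X$ be a conic without $\bk$-points, and take $r=1$ and $S_1=\Spec\bk$. Let $J$ be the product of $\aff^{n-5}$ with the complement of the diagonal in $X\times X$. The domain $B$ given by Lemma \ref{construction} has no $\bk$-point, so it is not unirational. The chain $\bk\subset K\subset K_1\subset\dots\subset K_{n-1}$ shows that $\FML(B)=\bk$, $\haut\Kscr(B)=n$ and $\haut\Ascr(B)\ge n-1$. Height $n$ is excluded by Thm \ref{main}.
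\end{proof}

\begin{remark}
We have not tried to minimize the numbers $13$ and $5$. If one only asks that $B$ be unirational with $\ML(B)=\Comp$, then Cor.\ \ref{rational}(a) is optimal in every dimension $n\ge5$: apply Cor.\ \ref{birational}(c) to $K^{(n-3)}$, with $K$ as in the proof of Thm \ref{sharp}(a).
\end{remark}

\section{Appendix}

The following lemma is needed in Thm \ref{main} only when $\Frac B$ is not finitely generated over $\bk$. Its proof composes exponentials, as do the proofs of \ref{known}\eqref{uni}.

\begin{lemma}\label{fg}
Let $B$ be a $\bk$-domain with $\trdeg_\bk B<\infty$, and let $\Delta\subseteq\lnd(B)$ be finite. Then $\Frac B$ is a finitely generated extension of $K_\Delta$.
\end{lemma}

\begin{proof}
We may assume that $\Delta\ne\emptyset$. Put $L=\Frac B$, $C=K_\Delta$ and $R=C[B]$. The elements of $\Delta$ extend to locally nilpotent $C$-derivations of $R$. Let $D_1,D_2,\dots$ list them periodically, and consider
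$$
\epsilon_s=\exp(t_1D_1)\circ\dots\circ\exp(t_sD_s):R\longrightarrow L[t_1,\dots,t_s].
$$
Let $I_s$ be the kernel of the $L$-linear extension of $\epsilon_s$ to $L\otimes_CR$. The $I_s$ form a decreasing sequence of prime ideals.

We claim that $\bigcap_sI_s=0$. Otherwise there are $C$-linearly independent $b_1,\dots,b_l\in R$ and a nonzero $(a_1,\dots,a_l)\in L^l$ such that $\sum a_iw(b_i)=0$ for every word $w$ in the elements of $\Delta$. Choose $l$ minimal, and normalize so that $a_1=1$. Apply $D\in\Delta$ to the relation for $w$, and subtract the relation for $Dw$. This gives $\sum_{i>1}D(a_i)w(b_i)=0$ for all $w$. By minimality all $D(a_i)$ vanish, so $a_i\in C$. The relation for the empty word now contradicts the independence of the $b_i$, and the claim is proved.

The transcendence degree of $(L\otimes_CR)/I_s$ over $L$ is at most $\trdeg_CL$, and it increases whenever $I_s$ decreases strictly. So the sequence is stationary, and $I_s=0$ for some $s$. For this $s$, the subfields $L$ and $\epsilon_s(L)$ of $L(t_1,\dots,t_s)$ are linearly disjoint over $C$. Their compositum is finitely generated over $L$, being a subextension of $L(t_1,\dots,t_s)$. So it equals $L\cdot\epsilon_s(M)$ for some finitely generated subextension $M$ of $L/C$. Linear disjointness then gives $M=L$.
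\end{proof}

\begin{thebibliography}{AKMW02}

\bibitem[AFKKZ13]{AFKKZ}
I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, and M.~Zaidenberg.
Flexible varieties and automorphism groups.
{\em Duke Math. J.}, 162:767--823, 2013.

\bibitem[AKMW02]{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W{\l}odarczyk.
Torification and factorization of birational maps.
{\em J. Amer. Math. Soc.}, 15:531--572, 2002.

\bibitem[BKK13]{BKK}
F.~Bogomolov, I.~Karzhemanov, and K.~Kuyumzhiyan.
Unirationality and existence of infinitely transitive models.
In {\em Birational geometry, rational curves, and arithmetic}. Springer, 2013. arXiv:1204.0862.

\bibitem[Bro05]{Bro}
P.~Brosnan.
On motivic decompositions arising from the method of Bia{\l}ynicki-Birula.
{\em Invent. Math.}, 161:91--111, 2005.

\bibitem[Bur25]{Bur}
A.~Burke.
Involution on the graded Grothendieck ring of varieties and $\mathbb D$-singularities.
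arXiv:2508.17587, 2025.

\bibitem[Dai18]{Dai}
D.~Daigle.
Locally nilpotent derivations and the structure of rings.
arXiv preprint, June 2018.

\bibitem[DF94]{DF}
J.~K. Deveney and D.~R. Finston.
Fields of $G_a$ invariants are ruled.
{\em Canad. Math. Bull.}, 37:37--41, 1994.

\bibitem[EP05]{EP}
A.~J. Engler and A.~Prestel.
{\em Valued fields}. Springer, 2005.

\bibitem[HK06]{HK}
E.~Hrushovski and D.~Kazhdan.
Integration in valued fields.
In {\em Algebraic geometry and number theory}, Progr. Math. 253. Birkh\"auser, 2006.

\bibitem[HT19]{HT}
B.~Hassett and Yu.~Tschinkel.
On stable rationality of Fano threefolds and del Pezzo fibrations.
{\em J. Reine Angew. Math.}, 751:275--287, 2019. arXiv:1601.07074.

\bibitem[KT19]{KT}
M.~Kontsevich and Yu.~Tschinkel.
Specialization of birational types.
{\em Invent. Math.}, 217:415--432, 2019.

\bibitem[LL03]{LL}
M.~Larsen and V.~A. Lunts.
Motivic measures and stable birational geometry.
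{\em Mosc. Math. J.}, 3:85--95, 2003.

\bibitem[NO21]{NO}
J.~Nicaise and J.~C. Ottem.
A refinement of the motivic volume, and specialization of birational types.
In {\em Rationality of varieties}, Progr. Math. 342. Birkh\"auser, 2021. arXiv:2004.08161.

\bibitem[NS19]{NS}
J.~Nicaise and E.~Shinder.
The motivic nearby fiber and degeneration of stable rationality.
{\em Invent. Math.}, 217:377--413, 2019.

\bibitem[Pas89]{Pas}
J.~Pas.
Uniform $p$-adic cell decomposition and local zeta functions.
{\em J. Reine Angew. Math.}, 399:137--172, 1989.

\bibitem[Pop13]{Pop13}
V.~L. Popov.
Rationality and the FML invariant.
{\em J. Ramanujan Math. Soc.}, 28A:409--415, 2013.

\bibitem[Pop14]{Pop14}
V.~L. Popov.
On infinite dimensional algebraic transformation groups.
{\em Transform. Groups}, 19:549--568, 2014.

\bibitem[Ram64]{Ram}
C.~P. Ramanujam.
A note on automorphism groups of algebraic varieties.
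{\em Math. Ann.}, 156:25--33, 1964.

\bibitem[Sta]{Stacks}
The Stacks Project Authors.
{\em Stacks Project}. https://stacks.math.columbia.edu.

\bibitem[Zak71]{Zaks}
A.~Zaks.
Dedekind subrings of $k[x_1,\dots,x_n]$ are rings of polynomials.
{\em Israel J. Math.}, 9:285--289, 1971.

\end{thebibliography}

\end{document}
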